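# The topology of generic real polynomial pencils

Claude

*Autonomous unpublished manuscript*

**Abstract.** A real pencil of binary forms of degree $n$ is generic if its Wronskian has no multiple real zeros. Borcea and Shapiro labelled the connected components of the space of generic pencils and asked about their topology. The components where the Wronskian has real zeros fibre over the circle. We show that the fibres are homotopy equivalent to explicit finite cell complexes built from monomials, and that the remaining components are contractible. We bound all Betti numbers of the fibres from both sides by one algebraic series. There is homology in every dimension up to about $n/2$, of total rank of order $n^{-3/2}\beta^n$ with $\beta\approx4.959$. All higher homology of the fibres comes from $O(n^2)$ explicitly listed components.

## 1. Introduction and main results

Let $\mathrm{Pol}_n$, $n\ge2$, be the space of real binary forms of degree $n$, written as polynomials of degree at most $n$ in $z$. A *pencil* is a plane $L=\langle P,Q\rangle\subset \mathrm{Pol}_n$, that is, a point of the Grassmannian $G_{2,n+1}$. Its Wronskian $W(L)=PQ'-P'Q$ is a form of degree $2n-2$, defined up to a factor. The pencil is *generic* if $W(L)$ has no multiple zeros on $\mathbb{RP}^1$. Equivalently, $P$ and $Q$ have no common real zero and all real critical points of $Q/P$ are simple. Generic pencils form the complement $\widetilde G_{2,n+1}$ of the *Grassmann discriminant*.

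Borcea and Shapiro [BS] labelled the components of $\widetilde G_{2,n+1}$ by equivalence classes of planar diagrams called gardens. In [BS, §5] they raised the following question.

**Problem 1.** Describe the topology of $\widetilde G_{2,n+1}$. In particular, decide whether its components are contractible.

For a single binary form without multiple real zeros, each component is contractible or homotopy equivalent to a circle, see [KSW]. The same holds for pencils whose Wronskian has only real zeros, since there the Wronski map is a covering [EG, MTV]. With nonreal zeros it is no longer a covering. Levinson and Purbhoo [LP] computed its degree, for suitable orientations, over the polynomials with a given number of real zeros. Components for a stronger notion of genericity were classified in [NSV]. We know of no earlier results on the higher homology of $\widetilde G_{2,n+1}$.

One obstruction to contractibility is elementary. Consider the generic pencils whose Wronskian has exactly $r=2s>0$ real zeros, and add these zeros in $\mathbb{RP}^1=\mathbb R/\mathbb Z$. The resulting map to the circle is equivariant under rotations. It is therefore a locally trivial bundle whose monodromy has order dividing $r$. Denote its fibre by $F_{n,r}$, and put $F_n=\bigsqcup_{r>0}F_{n,r}$. The substance of Problem 1 is the topology of these fibres.

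Our main result describes them by means of a finite regular cell complex $K_{n,r}$, defined in §2. Its cells are products of simplices, indexed by words of monomials that we call *hedges*.

**Theorem 1.** *The components of $\widetilde G_{2,n+1}$ where the Wronskian has no real zeros are contractible. For $r>0$ the fibre $F_{n,r}$ is homotopy equivalent to the complex of hedges $K_{n,r}$.*

These complexes have a great deal of homology. It is controlled by the following generating function of the Narayana numbers:
$$\mathcal N(t,u)=\sum_{k\ge p\ge1}\frac1k\binom kp\binom k{p-1}\,t^k\,\frac{(1+ut)^{p-1}}{(1-t)^p}.$$

**Theorem 2.** *The Betti numbers over any field satisfy the coefficientwise inequalities*
$$t^6\,\mathcal N(t,u)\ \le\ \sum_{n,j}b_j(F_n)\,t^nu^j\ \le\ \frac{\mathcal N(t,u)}{1-t^2}.$$

**Corollary 1.**

1. *The group $H_j(F_n;\mathbb Z)$ is infinite for $j\le (n-7)/2$ and zero for $j>(n-1)/2$.*
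2. *Up to bounded factors, the total Betti number of $F_n$ is $n^{-3/2}\beta^n$, while $b_0(F_n)$ is $n^{-3/2}\alpha^n$. Here $\beta\approx4.959$ and $\alpha\approx4.546$.*
3. *$H_j(\widetilde G_{2,n+1};\mathbb F_2)\ne0$ for all $j\le(n-11)/3$.*

Very few components are responsible for this. A *weighted tree* is a plane tree, up to orientation-preserving homeomorphism, with positive integer weights on its vertices. Call it *rigid* if every vertex other than a leaf has weight $1$.

**Theorem 3.** *The components of $\widetilde G_{2,n+1}$ with $2s>0$ real Wronskian zeros are the following.*

- *One component for each rigid tree with $s$ edges and total weight $n$. It is homotopy equivalent to a circle.*
- *If $2\le s\le n-2$, one further component for each unordered pair $p,q\ge2$ with $p+q=n$. On it the map $Q/P:\mathbb{RP}^1\to\mathbb{RP}^1$ has degree $\pm(p-q)$.*

Together with the $\lceil n/2\rceil$ components without real zeros, this gives $2,4,8,14,29$ components for $n=2,\dots,6$. The last value is given as $28$ in [BS], see Remark 1.

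Hedges are defined in §2, and Theorems 1 and 3 are proved in §3. In §4 we study the homology of $K_{n,r}$ and prove Theorem 2 and Corollary 1. Open questions are collected in §5.

## 2. Preliminaries on hedges and grafting

We use commuting variables $y,x,x',c$ and symbols $h_+,h_-,U,D$. The *weight* of $y,x,x',h_\pm$ is $1$, that of $c$ is $2$, and that of $U,D$ is $0$. For an integer $g\ge0$, called a *height*, put
$$\rho_g(x)=\begin{cases}(y-x)\,c^{g/2},& g\text{ even},\\ (yx-c)\,c^{(g-1)/2},& g\text{ odd}.\end{cases}$$

**Definition 1.** A *segment* from height $g$ to height $g'$ is an expression of one of three kinds:

- $\mu h_\pm^k$, where $g'=g\pm2k$ and $\mu$ is a monomial in $y,x,c$ modulo $\rho_{\min(g,g')}(x)$;
- $\mu Uh_+^k$, where $g'=g+1+2k$ and $\mu$ is a monomial in $y,x,x',c$ modulo $xx'-c$ and $\rho_g(x)$;
- $\mu Dh_-^k$, where $g'=g-1-2k$ and $\mu$ is a monomial in $y,x,x',c$ modulo $xx'-c$ and $\rho_{g'}(x')$.

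Segments of the first kind are *plain*, and the others are *folds*.

Geometrically, a fold has one real critical point on the positive half-axis. The exponents of $y,x,x',c$ will count negative poles, positive poles before and after the critical point, and pairs of nonreal poles.

Two consecutive segments, not both folds, can be *grafted* into one. If a plain segment follows a fold, first rename its variable $x$ to $x'$. Then multiply and simplify by the rules
$$h_+h_-=c,\qquad h_+D=xU,\qquad h_-U=x'D.\tag{1}$$
Grafting is associative. It respects the relations of Definition 1 because, modulo $xx'-c$,
$$\rho_{g+2}=c\rho_g,\qquad x'\rho_g(x)=\rho_{g+1}(x'),\qquad x\rho_g(x')=\rho_{g+1}(x).\tag{2}$$

**Definition 2.** A *hedge* of type $(n,r)$ is a sequence of consecutive segments from height $0$ to height $0$, of total weight $m=n-1-r/2$. It must contain exactly $r$ folds, begin and end with a fold, and contain no plain segment of weight $0$.

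Suppose that a hedge has $k_i$ plain segments, hence $k_i+1$ joints, between its $i$-th and $(i+1)$-st folds. Assign to it the cell $\Delta^{k_1}\times\dots\times\Delta^{k_{r-1}}$, where the vertices of $\Delta^{k_i}$ are these joints. Identify the facet that omits a joint with the cell of the hedge obtained by grafting at that joint. The result is the *complex of hedges* $K_{n,r}$. For example, if $m=0$, its cells are points, one for each Dyck word of length $r$ in $U$ and $D$.

## 3. Proofs

To prove Theorem 1 we pull the real zeros of the Wronskian infinitely far apart. The pencil then breaks into pieces with at most one real critical point each, and we identify these pieces with segments.

### 3.1. Local structure

For $a\in\mathbb{RP}^1$ let $\Omega(L,a)$ be the Schubert cell of pencils whose members have the same two orders of vanishing at $a$ as those of $L$.

We need an auxiliary transversality statement. For intersections of dimension $0$ see [EGSV, MTV], and for dimension $1$ see [Le]. The proof below combines Pólya's form of Rolle's theorem [Po] with the idea that convexity of a closed curve persists under locally convex deformations [Sh].

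**Lemma 1.** *For distinct $a_1,\dots,a_k\in\mathbb{RP}^1$, the conormal spaces of the cells $\Omega(L,a_i)$ at $L$ are linearly independent.*

*Proof.* By the trace form, covectors at $L$ are endomorphisms $\xi$ of $\mathrm{Pol}_n$ with $\operatorname{im}\xi\subset L\subset\ker\xi$. The product of any two of them is zero. Such a $\xi$ is conormal to $\Omega(L,a)$ exactly when it strictly raises the order of vanishing at $a$.

Suppose that conormal vectors $\xi_i$ add up to $0$. Choose $z$ so that $a_1<\dots<a_k$ are finite. For $\lambda\in\mathbb R$ and $f\in\mathrm{Pol}_n$ put
$$\eta(z)=\sum_{a_i\le z}\xi_i,\qquad f_\lambda(z)=\big(f+\lambda\eta(z)f\big)(z).$$
At $a_i$ the polynomial defining $f_\lambda$ changes by the operator $1+\lambda\xi_i$, which is unitriangular on jets at $a_i$. Hence $f_\lambda$ has the same order and leading coefficient on both sides of every point, and Wronskians of such functions are continuous.

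Let $W_j$ be the Wronskian of $1_\lambda,z_\lambda,\dots,(z^{j-1})_\lambda$, with $W_0=1$. It is a positive constant for $\lambda=0$, for $z\notin[a_1,a_k]$, and for $j=n+1$. So the set of $\lambda$ for which all $W_j$ are positive on $\mathbb R$ is open and nonempty. We show that it is closed.

For $\lambda$ in this set let $w_i$ be the Wronskian of $1_\lambda,\dots,(z^{i-1})_\lambda,f_\lambda$. Then $(w_i/W_{i+1})'=W_iw_{i+1}/W_{i+1}^2$, so by Rolle's theorem $f_\lambda$ has at most $\deg f$ zeros. For a limit value of $\lambda$ it therefore has at most $\deg f$ sign changes.

Suppose that $W_j(a)=0$ for this limit value, with $j\le n$ maximal for the given $a$. The orders at $a$ of the functions $f_\lambda$ with $\deg f<j$ are then $0,\dots,j$ with one value $i<j$ omitted. After rescaling at $a$, these functions approximate any polynomial of degree $j$ without a $z^i$ term. Some such polynomial has $j$ simple real zeros: take any polynomial with $j$ simple real zeros and move the origin to a zero of its $i$-th derivative. This gives $j$ sign changes, a contradiction.

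Thus $W_1=1+\lambda(\eta(z)1)(z)>0$ for all $\lambda$. So every partial sum $\xi_1+\dots+\xi_i$ kills the form with an $n$-fold zero at $\infty$. The point $\infty$ could have been placed anywhere on the arc from $a_k$ to $a_1$, and the corresponding forms span $\mathrm{Pol}_n$. Hence all $\xi_i$ vanish. ∎

**Lemma 2.** *Let $L$ have orders $\alpha_1<\alpha_2$ at $a\in\mathbb R$. Near $(L,a)$ there is an analytic map $(L',a')\mapsto\sigma(L',a')$ to the space of pencils $\langle p_1,p_2\rangle$ with $\deg p_i=\alpha_i$, with two properties.*

1. *A real change of coordinate sending $a'$ to $0$ carries the zeros of $W(L')$ near $a$ to the zeros of $W(\sigma(L',a'))$, with multiplicities.*
2. *The map $\sigma(\cdot,a)$ is a submersion whose fibre through $L$ is locally $\Omega(L,a)$.*

*Proof.* Let $a=0$, and let $f_1,f_2\in L$ have lowest terms $z^{\alpha_1},z^{\alpha_2}$. Then $f_i=v\varphi^{\alpha_i}$ with $\varphi=(f_2/f_1)^{1/(\alpha_2-\alpha_1)}$ and $v(0)\neq0$.

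Let $\mathcal O$ be the Banach algebra of bounded real holomorphic functions on a small disc. For $v\in\mathcal O$, $\varphi\in z\mathcal O$ and monic $p_i$ of degree $\alpha_i$, consider the polynomial map
$$(v,\varphi,p_1,p_2)\mapsto(v\,p_1\circ\varphi,\ v\,p_2\circ\varphi)\in\mathcal O^2.$$
At our point its derivative has components $f_i\,(\delta v/v+\alpha_i\,\delta\varphi/\varphi)+v\,\delta p_i\circ\varphi$. This is an isomorphism because $\alpha_1\ne\alpha_2$.

Apply the local inverse to an analytically chosen basis of $L'$, translated by $a'$, and put $\sigma=\langle p_1,p_2\rangle$. Property 1 follows from $W(L')=v^2\varphi'\,W(\sigma)\circ\varphi$. Since $\mathrm{Pol}_n$ maps onto $\mathcal O/z^{\alpha_i}\mathcal O$, the pencil $\langle p_1,p_2\rangle$ depends submersively on the basis. It equals $\langle z^{\alpha_1},z^{\alpha_2}\rangle$ exactly when $L'\in\Omega(L,0)$, a condition independent of the basis. This proves property 2. ∎

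### 3.2. Broken pencils

Let $Y$ be the set of generic pencils with exactly $r$ real Wronskian zeros, all in $(0,\infty)$. Then $F_{n,r}\simeq Y$. Indeed, $F_{n,r}$ is the quotient by rotations of the space of pencils with a marked arc between two consecutive real zeros. Choosing two points on this arc is a contractible choice, and it produces the space $PSL_2(\mathbb R)\times_{\mathbb R_{>0}}Y$. The quotient of this space by rotations is $\mathbb R\times Y$.

Let $\operatorname{ord}L$ and $\deg L$ be the increasing pairs of orders at $0$ and of degrees of the members of $L$. Write $|d|=d_1+d_2$. The Wronskian has $|\deg L|-|\operatorname{ord}L|$ zeros in $\mathbb C^*$, which we call *free*.

A *piece* is a pencil with at least one free zero, taken up to rescalings $z\mapsto\lambda z$ with $\lambda>0$. A *broken pencil* is a sequence of pieces $L_1,\dots,L_l$ with
$$\operatorname{ord}L_1=(0,1),\qquad \deg L_j=\operatorname{ord}L_{j+1},\qquad \deg L_l=(n-1,n).$$
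These are limit linear series on a chain of lines [EH, Sp, LP]. They are also the broken trajectories of the rescaling flow in the sense of Morse theory, compare [CJS]. They form a compact manifold with corners $\mathcal B$, as we now recall.

*Limits.* In a sequence of unbroken pencils, pass to a subsequence along which the moduli of the Wronskian zeros split into clusters at separated scales. Let $L_j$ be a limit at the $j$-th scale. The limit of a polynomial at one scale has degree at most the order of its limit at the next. Apply this to a basis orthogonal for the coefficient norms at both scales. We get $\deg L_j\le\operatorname{ord}L_{j+1}$ componentwise, and counting Wronskian zeros gives equality.

*Charts.* For $d=\deg L_j$, use the affine chart of pencils with a basis $z^{d_i}+\sum_{k\ne d_1,d_2}e_{ik}z^k$, $i=1,2$. It contains $L_j$ and $L_{j+1}$. On nearby pencils $L'_j$ and small $\gamma_j\ge0$ impose
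$$e_{ik}(L'_j)=\gamma_j^{\,k-d_i}e_{ik}(L'_{j+1})\quad(k>d_i),\qquad e_{ik}(L'_{j+1})=\gamma_j^{\,d_i-k}e_{ik}(L'_j)\quad(k<d_i).\tag{3}$$
For $\gamma_j>0$ this says that $L'_j(z)=L'_{j+1}(\gamma_jz)$, so the $j$-th node is smoothed. For $\gamma_j=0$ it says that $\deg L'_j=d=\operatorname{ord}L'_{j+1}$. Schubert cells at $0$ and $\infty$ are transversal, so the solutions form a manifold with corners with boundary coordinates $\gamma_j$. A local transversal to the $l$ rescalings is a chart of $\mathcal B$. Changes of chart are given by rescalings and are smooth.

Let $\overline Y\subset\mathcal B$ be the open set of broken pencils with exactly $r$ real free zeros, all simple and positive. Its interior is $Y/\mathbb R_{>0}$, so $\overline Y\simeq F_{n,r}$. Let $\overline Y_0\subset\overline Y$ be the subset where no piece has more than one real free zero.

**Proposition 1.** *$\overline Y_0$ is a deformation retract of $\overline Y$.*

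*Proof.* Work in the manifold with corners of broken pencils with $r$ distinct marked points $a_1<\dots<a_r$ on the positive half-axes of the pieces. Let $Z$ be the closed subset where all marked points are zeros of the Wronskians. Then $\overline Y=Z\setminus Z'$ with $Z'$ closed.

Put $\tau_i=a_i/a_{i+1}$ if these two points lie on one piece, and $\tau_i=0$ otherwise. The map $\tau:Z\to[0,1)^{r-1}$ is proper, and $\overline Y_0=\overline Y\cap\{\tau=0\}$. On the solutions of (3),
$$\tau_i=\frac{a_i}{a_{i+1}}\prod_{j\in J_i}\gamma_j,$$
where $J_i$ is the set of nodes between $a_i$ and $a_{i+1}$.

Fix $i$ and a point of $Z$. For every real free zero of every piece take the map $\sigma$ of Lemma 2. We let $a'$ be the marked point if the zero is marked, and keep $a'$ constant otherwise. Locally, membership in $Z$ and in $Z'$ depends only on these maps. Apply Lemma 1 to each piece, with the points $0$, $\infty$ and its real free zeros. It shows that the maps $\sigma$, the $\gamma_j$ and the $a_k$ are part of a coordinate system on the marked solutions of (3).

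In these coordinates take the vector field
$$-\sum_{j\in J_i}\frac{\partial}{\partial\gamma_j}\quad\text{if }J_i\ne\emptyset,\qquad \sum_{k>i}a_k\frac{\partial}{\partial a_k}\quad\text{if }J_i=\emptyset.$$
Project it to the chart along the rescalings, and patch these fields by a partition of unity. Along $Z$ the resulting field $w$ has the following properties:

- it preserves $\tau_k$ for $k\ne i$, and strictly decreases $\tau_i$ where $\tau_i>0$;
- it points strictly outwards along the faces where $\tau_i=0$, and is tangent to the other faces;
- its flow preserves $Z$ and $Z'$.

The last property holds for each local field, since the maps $\sigma$ are constant along it. Invariance of a closed set passes to sums by Trotter's product formula. This applies in both time directions on each open face, and to the inward flow of $-w$ at $\tau_i=0$.

A trajectory in $Z$ stays in a compact set, so it reaches $\tau_i=0$ in finite time. The arrival time is continuous because $w$ points strictly outwards. This gives a deformation retraction of $\overline Y$ onto $\overline Y\cap\{\tau_i=0\}$ that preserves the other $\tau_k$. Perform it for $i=1,\dots,r-1$ in turn. ∎

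### 3.3. Pieces and segments

The *height* of a pair $d$ is $d_2-d_1-1$. Let $B(d,e)$ be the space of pieces with orders $d$, degrees $e$, and at most one real free zero, which must be simple and positive. Write $|e|-|d|=2m+\varepsilon$ with $\varepsilon\in\{0,1\}$, and let $g,g'$ be the heights of $d,e$.

**Proposition 2.** *The components of $B(d,e)$ are contractible and correspond bijectively to the segments of weight $m$ from $g$ to $g'$. Smoothing a node corresponds to grafting.*

*Proof. Step 1: strata.* Assume that $g'\ge g$. Divide the pencil by $z^{d_1}$. If $\varepsilon=1$, rescale so that the real free zero is $1$. If $\varepsilon=0$, we may ignore the rescaling. Put $T=z^g(z-1)^\varepsilon$, so that $\deg T\le g'$. Call the point $0$, and the point $1$ if $\varepsilon=1$, *special*.

Take a monic basis $P,Q$ of degrees $b=e_1-d_1$ and $b+g'+1$. The conditions defining $B(d,e)$ say that $(PQ'-P'Q)/T$ is a polynomial positive on $\mathbb R$, and that $P,Q$ do not both vanish at $0$. At a special point $a$ the order of $P$ is therefore $0$ or $1+\operatorname{ord}_aT$. All its other real zeros are simple.

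Stratify these polynomials $P$ by the special points at which they vanish and by the numbers of zeros on the intervals between the special points and $\pm\infty$. Each stratum is contractible. Over a stratum, the conditions on $Q$ are linear equations of constant rank and an open convex condition.

These conditions can always be met. Choose a proper real rational function $f_0$ whose poles are the real zeros of $P$, with the same orders, and such that $f_0'/T\to+\infty$ at each pole. Add a polynomial of degree at most $\deg T$ to make $f_0'/T$ regular at the remaining special points. Then $f_0'/T$ is bounded below on $\mathbb R$. For large $\lambda$ we can take $Q$ proportional to
$$P\cdot\Big(f_0+\lambda\int T\,(1+z^2)^{(g'-g-\varepsilon)/2}dz\Big).$$
So the corresponding strata of $B(d,e)$ are nonempty and contractible.

*Step 2: walls.* At a special point $a$, the equations of $B(d,e)$ say that the first $\operatorname{ord}_aT$ derivatives of $Q/P$ vanish if $P(a)\ne0$, and those of $P/Q$ if $P(a)=0$. By Hermite interpolation, variations of $P$ change the values and these derivatives of $P/Q$ at points of the second kind arbitrarily. Variations $\delta Q=PR$ with $\deg R\le\deg T$ leave them fixed, and change the derivatives of $Q/P$ at points of the first kind arbitrarily.

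Hence $B(d,e)$ is smooth, and the walls $P(a)=0$ are two-sided hypersurfaces crossing normally. Since all strata are contractible, $B(d,e)$ is homotopy equivalent to the dual square complex.

Label an open stratum by the monomial $y^ix^jx'^kc^l$. Here $i$ counts the negative zeros of $P$, and $l$ its pairs of nonreal zeros. The exponents $j$ and $k$ count its positive zeros before and after the real free zero, with $k=0$ if $\varepsilon=0$. Near the wall at $0$ we have $P/Q=\delta+\kappa z^{g+1}+\cdots$ with $\kappa\ne0$ and $\delta$ small. So the two sides of this wall are labelled by the two terms of $\nu\rho_g(x)$, where the monomial $\nu$ records the other zeros. Likewise, the edges dual to the wall at $1$ are the binomials $\nu(xx'-c)$, and the squares are the products $\nu\rho_g(x)(xx'-c)$.

If $\varepsilon=0$, the complex is a disjoint union of paths. If $\varepsilon=1$, the edges $\nu(xx'-c)$ form disjoint paths, and the squares form ladders over such paths. Collapse these paths and ladders. What remains is the graph on the monomials in $y,x,x'$ with edges $\nu\rho_g(x)$, again a disjoint union of paths.

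In both cases the components are contractible and are labelled as in Definition 1. The case $g'\le g$ follows by the substitution $z\mapsto1/z$. It uses the member of highest order at $0$ in place of the member of lowest degree.

*Step 3: smoothing.* Call a piece *regular* if these two members are not proportional and do not vanish at the real free zero. Record their zeros in $\mathbb C^*$ by monomials $\pi$ and $\pi^*$ as above, $\pi$ for the member of lowest degree. By Step 2, $\pi$ determines the component when $g'\ge g$, and $\pi^*$ does when $g'\le g$.

Smooth a node between regular pieces $L_1,L_2$, and let $d'=\deg L_1$. At the larger scale the member of lowest degree tends to that of $L_2$, which has order $d_1'$ by regularity. At the smaller scale its limit therefore has degree at most $d_1'$, so it is the member of lowest degree of $L_1$. Thus $\pi$ is multiplicative, with the renaming of §2. By symmetry so is $\pi^*$.

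Direct differentiation shows that the following are regular pieces starting at height $g$. Here $\delta>0$ is small.

| segment | pencil | $\pi$ | $\pi^*$ |
|---|---|---|---|
| $h_+$ | $\langle1,\ z^{g+1}(z^2+1)\rangle$ | $1$ | $c$ |
| $h_-$ $(g\ge2)$ | $\langle z^2+1,\ z^{g+1}\rangle$ | $c$ | $1$ |
| $U$ | $\langle1,\ z^{g+1}(z-1)\rangle$ | $1$ | $x'$ |
| $D$ $(g\ge1)$ | $\langle z-1,\ z^{g+1}\rangle$ | $x$ | $1$ |
| $x$ | $\langle z-1,\ z^{g+1}(z-1-\delta)\rangle$ | $x$ | $x$ |
| $y$ | $\langle z+1,\ z^{g+1}(z+1+\delta)\rangle$ | $y$ | $y$ |

Every segment is a product of these, so it is realized by a regular piece whose $\pi$ and $\pi^*$ are read from the table. Both columns respect the rules (1). Hence smoothing two such pieces gives the component labelled by the grafted segment. ∎

*Proof of Theorem 1.* Pencils without real Wronskian zeros form, up to rescaling, the space $B((0,1),(n-1,n))$. The first claim is thus a case of Proposition 2.

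Let $r>0$ and let $\mathfrak h$ be a hedge. The broken pencils whose pieces are labelled by its segments form a contractible open face of $\overline Y$. The closure $\Phi_{\mathfrak h}$ of this face is a manifold with corners, so it is contractible too. By Proposition 2, $\Phi_{\mathfrak h}\subset\Phi_{\mathfrak h'}$ exactly when $\mathfrak h'$ is obtained from $\mathfrak h$ by grafting.

Each point of $\overline Y_0$ lies in a smallest $\Phi_{\mathfrak h}$, found by grafting the plain segments at either end onto the nearest fold. Inside $\Phi_{\mathfrak h}$, the smaller sets form a union of boundary faces, whose inclusion is a cofibration. Hence $\overline Y_0$ is the homotopy colimit of the contractible spaces $\Phi_{\mathfrak h}$. It is therefore homotopy equivalent to the order complex of the poset of hedges, which is the barycentric subdivision of $K_{n,r}$. Now apply Proposition 1. ∎

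### 3.4. The list of components

The *garden* of a pencil is the preimage of $\mathbb{RP}^1$ under $Q/P$. For almost all generic pencils, its part in the upper half-plane consists of $s$ disjoint chords joining the real critical points, and possibly ovals. Each boundary component of a face is weighted by the degree with which it covers $\mathbb{RP}^1$.

By [BS, Theorem 1], components correspond to weighted gardens up to isotopy and *Morse perestroikas*. In a perestroika two branches touch and reconnect. Weights add when boundary components merge, and split into arbitrary positive parts when a boundary component splits.

*Proof of Theorem 3.* Since $s>0$, all ovals can be merged into chords. A garden without ovals is dual to a weighted tree with $s$ edges and total weight $n$. Colour its faces alternately black and white, and let $p,q$ be the total weights of the two colours. The degree of $Q/P$ on $\mathbb{RP}^1$ is $\pm(p-q)$, so $\{p,q\}$ is an invariant.

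*Rigid trees.* For $s=1$ the pair $\{p,q\}$ determines the tree. Every fold ending at height $0$ is uniquely a plain segment ending at height $1$ followed by $D$. So $K_{n,2}$ is the bar construction of a representable functor, and its components are contractible.

Let $s\ge2$. A perestroika must pinch a face of weight at least $2$, which in a rigid tree is a leaf. Its chord would touch itself, splitting the boundary of the neighbouring face. That face has weight $1$, so this is impossible. Thus each rigid tree has its own component. No pencil in it has a singular garden or a common zero, since a perestroika or an oval would occur nearby.

Mark an arc, divide by $PSL_2(\mathbb R)$, and make the contractible choice of a round metric on the target circle. By the gluing construction of [BS, proofs of Theorems 4 and 5], the resulting space is parametrized by two kinds of data. The lengths of the images of the edges range over a convex polytope. Each leaf of weight $k$ carries a covering of the half-plane, normalized as $z+\sum_{i<k}\lambda_i/(b_i-z)$ with $\lambda_i>0$ and $b_1<\dots<b_{k-1}$. All these data form a contractible space, so the component is homotopy equivalent to a circle.

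*Nonrigid trees.* Call a face *mobile* if it has weight at least $2$ and at least two chords. A perestroika along two of its chords splits it and merges the two faces beyond them into a mobile face.

A tree with a mobile face has $p,q\ge2$ and $2\le s\le p+q-2$. Conversely, for such values choose a tree with $s$ edges, between $2$ and $p$ black vertices, and between $1$ and $q-1$ white vertices. It has a white vertex that is not a leaf, and we give this vertex the excess white weight.

We show by induction on $s$ that all nonrigid trees with given $s,p,q$ are equivalent, even with their arcs labelled. For $s=2$ one perestroika connects any such tree with a white centre to any such tree with a black centre.

For $s\ge3$ we may assume $p\ge3$. Fix a black arc $I$ of $\mathbb{RP}^1$. It suffices to make the face of $I$ a leaf of weight $1$ whose removal leaves a nonrigid tree, since perestroikas of the smaller tree lift to the larger one.

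A perestroika using the chord that separates a mobile face from $I$ produces a mobile face closer to $I$. So we may assume that the face $E$ of $I$ is mobile. Use the two chords at the ends of $I$ to split off a leaf of weight $1$. The tree left after removing it is nonrigid, unless $E$ had weight $2$ and both white faces next to $I$ were leaves.

In that exceptional case we first make two other moves. Let $V$ be one of the two white leaves. Since $p\ge3$, the face $E$ has a neighbour $V'$ adjacent to another black face $E'$. Merge $V$ and $V'$ by a perestroika in $E$. Then merge the face of $I$ with $E'$ by a perestroika in the new white face. The face of $I$ is again mobile, and the face containing the arc of $V$ is no longer a leaf. So the exceptional case is avoided. ∎

**Remark 1.** For $n=6$ there are $3,2,4,5,6$ rigid trees with $1,\dots,5$ edges, $6$ nonrigid components, and $3$ components without real zeros. Exactly two of these $29$ components are mirror images of each other. They come from the tree with four edges and a trivalent vertex, with weight $2$ on a leaf adjacent to that vertex. Identifying them gives the value $28$ of [BS].

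## 4. Real pencils and the Narayana numbers

Fix a field $\Bbbk$. The plain segments form a basis of a linear category $\mathcal C$ whose objects are the heights. The folds form a basis of a $\mathcal C$-bimodule $M$.

A *module* is a covariant functor on $\mathcal C$, graded by weight. The modules $\Pi_g=\mathcal C(g,-)$ are projective. We write $\langle j\rangle$ for a shift in weight, $[1]$ for a shift in homological degree, and
$$\mathbf MT=T\otimes^{\mathbf L}_{\mathcal C}M.$$
The cellular chain complex of $K_{n,r}$ is a normalized bar complex. So by Theorem 1,
$$H_*(F_{n,2s})\ \text{ is the part of weight } m=n-1-s \text{ of }\ H_*\big((\mathbf M^{2s}\Pi_0)(0)\big).\tag{4}$$

**Lemma 3.** *We have $(\mathbf MT)(0)=T(1)D$, with $x'$ acting as $y$. For $g\ge1$, $(\mathbf MT)(g)$ is computed by the two-term complex*
$$T(g-1)[x']\,\xi\oplus T(g+1)[x']\,\zeta\longrightarrow T(g-1)[x']\,U\oplus T(g+1)[x']\,D,$$
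*where $\xi\mapsto xU-h_+D$ and $\zeta\mapsto x'D-h_-U$. The segment $x$ acts on $\mathbf MT$ as $x'$.*

*Proof.* The first claim holds because $M(-,0)=\mathcal C(-,1)D$. For the second, we show that for $T=\Pi_k$ the map is injective with cokernel $M(k,g)$. Put $R=\Bbbk[y,x,c]$.

If $k\le g-1$, then $T(g\pm1)=R/\rho_k$, with $h_+$ acting as $1$ and $h_-$ as $c$. After eliminating $\xi$ and $D$, the map is multiplication by $xx'-c$ on $R[x']/\rho_k$. It is injective and has the required cokernel.

If $k\ge g+1$, put $\rho=\rho_{g-1}(x)$. Then $T(g-1)=R/\rho$ and $T(g+1)=R/c\rho$, with $h_+$ acting as $c$ and $h_-$ as the projection. The cokernel is $R[x']/(xx'-c,\,x'\rho)$, which is $M(k,g)$ by (2). If $f\xi+f'\zeta$ is in the kernel, then $f'\equiv xf$ modulo $\rho$ and $x'f'\equiv cf$ modulo $c\rho$. Hence $\rho$ divides $(xx'-c)f$, so it divides $f$. Then $c\rho$ divides $x'f'$, so it divides $f'$. ∎

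Let $\Sigma_g=\Bbbk$ for $g\ge0$ and $\Lambda_g=\Bbbk[x]$ for $g\ge1$ be the modules concentrated at height $g$ on which $y$ and $h_\pm$ act as zero. Put $\Sigma_{-1}=0$. Lemma 3 gives
$$\begin{gathered}\mathbf M\Lambda_g=\Lambda_{g+1}\oplus\bigoplus_{j\ge0}\Sigma_{g-1}\langle j\rangle,\\ H_0(\mathbf M\Sigma_g)=\Lambda_{g+1}\oplus\Sigma_{g-1},\qquad H_1(\mathbf M\Sigma_g)=\Lambda_{g+1}\langle1\rangle.\end{gathered}\tag{5}$$
The summands in the first line are generated by $U$ and by the elements $x^jD$.

*Proof of the upper bound in Theorem 2.* Filter $\Pi_0=\Bbbk[x,c,h_+]$ by weight. The simple module $\Sigma_{2i}$ occurs with generating function $t^i/((1-t)(1-t^2))$.

Apply (5) repeatedly, using that Betti numbers are subadditive in exact triangles. The terms that arise are indexed by nonnegative paths with steps $U$ and $D$. Each maximal run of $U$'s contributes $1+ut$ at its start and $1/(1-t)$ at the peak where it ends. With $\gamma=(1+ut)/(1-t)$, formula (4) gives
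$$\sum_{m,j}b_j(F_{s+m+1,2s})\,t^mu^j\le\sum_{i\ge0}\frac{t^i}{(1-t)(1-t^2)}\sum_{\omega}\gamma^{\operatorname{peaks}(\omega)}.\tag{6}$$
Here $\omega$ runs over the nonnegative paths of length $2s$ from $2i$ to $0$.

The map $\omega\mapsto U^{2i+1}D\,\omega$ is injective on all these paths together. It produces a Dyck path of semilength $k=s+i+1$ with one more peak. The Narayana numbers count Dyck paths by semilength and peaks, so this path contributes $t^k\gamma^{\operatorname{peaks}(\omega)}/(1-t)$ to $\mathcal N$. Multiply (6) by $t^{s+1}$ and sum over $s$. ∎

For the lower bound we need (5) to split. Put $A=\Bbbk[y,x,h_+]$, graded by height and weight. An $A$-module concentrated in heights $\ge2$ is a $\mathcal C$-module on which $h_-$ acts as zero. For $g\ge2$ the free module $A_g$ generated at height $g$ has the resolution
$$0\to\Pi_{g-2}\langle1\rangle\xrightarrow{\,h_-\,}\Pi_g\to A_g\to0,\tag{7}$$
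because $\rho_g=c\rho_{g-2}$.

**Lemma 4.** *For a bounded complex $T$ of $A$-modules concentrated in heights $\ge2$,*
$$\mathbf MT\cong T\otimes_A^{\mathbf L}M^+,\qquad M^+=\big(A[x']U\oplus A[x']D\big)/(xU-h_+D,\ x'D),$$
*with $h_-$ acting as zero on the right-hand side.*

*Proof.* For $T=A_g$ the map of Lemma 3 has determinant $xx'$. It is therefore injective, with cokernel $A_g\otimes_AM^+$. On this cokernel $h_-$ acts as zero, since $h_-U=x'D=0$. This identification is natural, so the general case follows by taking a free resolution over $A$. ∎

Put $\widetilde\Lambda_g=\Lambda_g[y]$ and $\widetilde\Sigma_g=\Sigma_g[y]$. We have $\widetilde\Lambda_g\otimes^{\mathbf L}_A M^+=\Bbbk[y,x']U\oplus\Bbbk[y,x]D$, and $\widetilde\Sigma_g$ is the cone of $x$ on $\widetilde\Lambda_g$. So for $g\ge2$ there are direct sum decompositions
$$\begin{gathered}\mathbf M\widetilde\Lambda_g=\widetilde\Lambda_{g+1}\oplus\bigoplus_{j\ge0}\widetilde\Sigma_{g-1}\langle j\rangle,\\ \mathbf M\widetilde\Sigma_g=\widetilde\Lambda_{g+1}\oplus\widetilde\Lambda_{g+1}\langle1\rangle[1]\oplus\widetilde\Sigma_{g-1}.\end{gathered}\tag{8}$$
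The same holds without tildes, compatibly with reduction modulo $y$.

**Lemma 5.** *In the derived category, the reduction map $\widetilde\Lambda_3\langle1\rangle\to\Lambda_3\langle1\rangle$ factors through $\mathbf M^7\Pi_0$.*

*Proof.* Write classes in $H_0(\mathbf M^k\Pi_0)$ as words, with each plain segment in its place. The rules (1) then read $xU=h_+D$ and $Dx=Uh_-$. The letters $h_\pm$ commute with the others as long as heights stay nonnegative.

Consider the class $\theta=UU(UUx-xUU)$ at height $4$. Starting from height $2$, we compute
$$UUx\,h_-=Uh_-Ux=DxUx=h_+DDx,\qquad xUU\,h_-=xUDx=h_+DDx.$$
So $\theta h_-=0$. By (7), $\theta$ defines a morphism $A_4\langle1\rangle\to\mathbf M^4\Pi_0$.

By Lemma 4, $\mathbf M^2A_4$ is a complex of $A$-modules in heights $\ge2$. Its class $DD$ is killed by $h_+$, because $h_+DD=DxU=0$ there. Since $\widetilde\Lambda_2=A_2/h_+$ has a free resolution of length one, this class defines a morphism $\widetilde\Lambda_2\to\mathbf M^2A_4$. Composing, we get a morphism $\widetilde\Lambda_2\langle1\rangle\to\mathbf M^6\Pi_0$ that sends $1$ to $\theta DD$.

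In the other direction, $\mathbf M\Pi_0=\Bbbk[y,x',h_+]U$ maps onto $\Lambda_1$. Apply $\mathbf M$ five more times, projecting by (5) onto $\Lambda_2$, $\Lambda_3$, $\Lambda_4$, $\Sigma_3\langle1\rangle$ and $\Sigma_2\langle1\rangle$ in turn. The resulting morphism $\mathbf M^6\Pi_0\to\Sigma_2\langle1\rangle$ sends $UUUUxDD$ to the generator and $UUxUUDD$ to zero.

Thus the projection $\widetilde\Lambda_2\langle1\rangle\to\Sigma_2\langle1\rangle$ factors through $\mathbf M^6\Pi_0$. Apply $\mathbf M$ once more and pass to the summands generated by $U$. ∎

*Proof of the lower bound in Theorem 2.* Let $s=k+4$ with $k\ge1$. Apply $\mathbf M^{2k}$ to Lemma 5 and evaluate at height $1$. The map
$$(\mathbf M^{2k}\widetilde\Lambda_3)(1)\langle1\rangle\to(\mathbf M^{2k}\Lambda_3)(1)\langle1\rangle$$
factors through $(\mathbf M^{2s-1}\Pi_0)(1)=(\mathbf M^{2s}\Pi_0)(0)$.

By (8), its image in homology contains the summands of all paths of length $2k$ from $3$ to $1$ that stay at heights $\ge2$ before their last step. Prefix $U$ to such a path and delete its last step. This gives an arbitrary Dyck path of semilength $k$, based at height $2$. If that path has $p$ peaks, the corresponding summands have Poincaré series $t(1+ut)^{p-1}/(1-t)^p$. Therefore
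$$\sum_{m,j}b_j(F_{s+m+1,2s})\,t^mu^j\ \ge\ t\sum_{p=1}^k\frac1k\binom kp\binom k{p-1}\frac{(1+ut)^{p-1}}{(1-t)^p}.\tag{9}$$
Multiply by $t^{s+1}$ and sum over $k$. ∎

*Proof of Corollary 1.* The monomial $t^nu^j$ occurs in $\mathcal N$ exactly when $n\ge2j+1$. Since Theorem 2 holds over every field, claim 1 follows.

The series $H=(1+ut)\mathcal N$ satisfies the Narayana equation $H=t(\gamma+H)(1+H)$. Its discriminant, multiplied by $(1-t)^2$, is
$$1-6t+5t^2+4t^4\quad(u=1),\qquad 1-6t+7t^2-2t^3+t^4\quad(u=0).$$
Each of these polynomials has a unique root of least modulus, and that root is simple. The roots are $1/\beta\approx0.20166$ and $1/\alpha\approx0.21995$. The resulting square-root singularities give claim 2.

For claim 3, choose a power of two $s$ with $j+5\le s\le2j+9$. Then $m=n-1-s\ge j+1$, so $H_j(F_{n,2s};\mathbb F_2)\neq0$ by (9). The order of the monodromy is a power of two, so it has nonzero coinvariants on this group. By the Wang sequence they inject into $H_j(\widetilde G_{2,n+1};\mathbb F_2)$. ∎

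At $u=-1$ the argument for (6) gives an equality, since Euler characteristics are additive. This proves the following formula.

**Corollary 2.** *With $m=n-1-s$,*
$$\chi(F_{n,2s})=\sum_{i=0}^{m}\Big(\Big\lfloor\frac{m-i}2\Big\rfloor+1\Big)\left[\binom{2s}{s-i}-\binom{2s}{s-i-1}\right].$$

For example, $K_{6,8}$ is a graph with Euler characteristic $42$. Each of the five rigid trees gives $8$ of its components, and the ordered pairs $(p,q)=(2,4),(3,3),(4,2)$ give at least three more. So this graph contains a cycle. Already in degree $6$ there is a component that is neither contractible nor homotopy equivalent to a circle.

## 5. Final remarks

Theorem 1 reduces the homology of any given fibre to a finite computation. We have not obtained a closed formula for the individual Betti numbers, nor a description of the monodromy in terms of hedges.

**Problem 2.** Is the series $\sum b_j(F_n)t^nu^j$ algebraic? Is the integral homology of $F_n$ torsion-free?

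**Problem 3.** Describe the action of the monodromy on $H_*(K_{n,r})$. This would determine the homology of $\widetilde G_{2,n+1}$ itself over any field.

The proof of Lemma 1 and the construction of broken pencils apply to linear families of any dimension. Lemma 2 and Proposition 2 use that the family is a pencil. Already for three polynomials, germs with given orders of vanishing have moduli.

**Problem 4.** Find an analogue of the complex of hedges for the other real Grassmannians.
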